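# Eigenvalue Distributions of Sums of Non-Free Random Matrices at All Scales via Finite-Rank Resampling

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives finite-size error bounds for the eigenvalue distribution of a sum of $J$ non-free $N\times N$ random matrices, as arises in multiuser CDMA with isometric or Gaussian signatures. The channels, powers and loads are arbitrary. When the system parameters are polynomial in $N$, the log-determinant is shown to lie within $O(J\log N)$ of its deterministic equivalent. The Stieltjes transform has error $O(J\log N/(N\eta))$ at distance $\eta$ from the positive axis, and the distribution has Lévy error $O(J\log^2N/N)$. No regularity of the limiting density and no stability of the fixed-point equations is assumed. The first bound is optimal up to the logarithm.

**Index Terms**

Large System, Deterministic Equivalent, Local Law, Haar Matrix, Free Probability, MMSE, CDMA.

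## I. INTRODUCTION

Large-system analysis replaces the random correlation matrix of a multiuser channel by the solution of a few deterministic equations. For direct-sequence or multi-carrier (DS/MC) CDMA with $J$ transmitters, this matrix is

$$B=\sum_{j=1}^J H_jS_jP_jS_j^\dagger H_j^\dagger, \tag{1}$$

where $H_j$, $S_j$ and $P_j$ describe the channels, signatures and powers. The summands are in general not free. Peacock, Collings and Honig [1, Theorem 1] found the equations for (1) when $J$ is fixed and the $H_jH_j^\dagger$ are jointly diagonalizable, with bounded and convergent spectra. Their theorem concerns a fixed spectral parameter, gives no rate, and leaves uniqueness of the solution open.

Couillet, Hoydis and Debbah [2] removed joint diagonalizability and convergence of the spectra for isometric signatures below full load, and proved uniqueness on the negative axis. The i.i.d. case is treated in [3]. Speicher and Vargas [4] recovered the equations of [2] from freeness with amalgamation [5]. For a fixed polynomial in Haar and deterministic matrices, Parraud [6] obtained a bias of order $N^{-2}$ for smooth test functions. His constants involve high derivatives of the test function, so the estimate does not reach the eigenvalue spacing.

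That scale has been reached under conditions on the limit. For the free sum of two matrices, Bao, Erdős and Schnelli proved the rate $N^{-1+\epsilon}$ in the regular bulk [7], and up to the edges for spectra with regular edge behavior [8]. For polynomials in Wigner matrices, the optimal local law of [9] assumes stability of the Dyson equation, which was recently verified outside a finite set of energies [10]. Log-determinants of Gaussian polynomials have also been studied in order to prove convergence to the Brown measure [11], [12].

In this paper, we prove an averaged local law for (1) at every energy, without any such condition. The constant is absolute, and the dimensions and norms enter only through a logarithm. The number of transmitters may therefore grow as $o(N/\log N)$, while the signal-to-noise ratio (SNR) grows polynomially. To our knowledge, the result is new even for the free sum of two matrices.

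The proof never perturbs the fixed-point equations. We first show that the expected determinant and the expected inverse determinant are nearly reciprocal. We then show that the logarithm of the latter nearly doubles when the system is doubled. The finite system is thus close to its own large-system limit. Several ingredients are borrowed. Austin [13] relates Fuglede–Kadison determinants to volumes of vector tuples with prescribed Gram data. Comparison of a system with its parts is familiar from spin glasses [14], and linearization from [15]. We solve the equations by the holomorphic fixed-point method of [16], and identify the limit by a centered factorization of the kind used by Haagerup [17].

*Notation:* $(\cdot)^\dagger$ is the Hermitian transpose, $\mathrm{tr}$ is the unnormalized trace, $\preceq$ is the positive semidefinite order, and $|X|=(X^\dagger X)^{1/2}$. The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Constants $C$ and exponents $O(1)$ are absolute unless a subscript indicates otherwise.

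## II. LOG-DETERMINANTS OF HAAR PENCILS

### A. Setting

Let $\mathcal X=\bigoplus_{j=1}^J\mathbb C^{n_j\times r}$, which has dimension $d=r\sum_jn_j$. Let $U_j$ be independent $n_j\times n_j$ Haar unitary matrices, and define $\mathcal U\Phi=(U_1\Phi_1,\dots,U_J\Phi_J)$ for $\Phi\in\mathcal X$. Let $L_0,L_1$ be deterministic linear operators on $\mathcal X$ with $\|L_0\|+\|L_1\|\le\kappa$, where $\kappa\ge2$. Put

$$L=L_0+L_1\mathcal U,\qquad \mathcal I=\log\det(I+L^\dagger L). \tag{2}$$

The *$m$-fold enlargement*, marked by a superscript $(m)$, replaces $n_j$ by $mn_j$, $L_i$ by $L_i\otimes I_m$, and $U_j$ by a Haar matrix of size $mn_j$. Thus $\Phi_j$ becomes a stack of $m$ layers, and $L_i$ acts on each layer separately.

**Theorem 1** *For every $m\in\{1,2,4,8,\dots\}$,*

$$\mathbb E\exp\Big|\mathcal I-\frac1m\mathbb E\,\mathcal I^{(m)}\Big|\le(\kappa d)^{C_rJ}. \tag{3}$$

The next two subsections give the proof. We write $Z=\mathbb Ee^{-\mathcal I}$ and $a=2r^2J\log(1+\kappa^2)$.

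### B. Finite-Rank Resampling

Let $\Phi$ be a standard complex Gaussian vector in $\mathcal X$, and let $q(\Phi,\Psi)=\|L_0\Phi+L_1\Psi\|_F^2$. For every value of $\mathcal U$,

$$e^{-\mathcal I}=\mathbb E_\Phi\,e^{-q(\Phi,\mathcal U\Phi)}. \tag{4}$$

Fix $\Phi$. By Lemma 2 in Appendix I, the law of $\mathcal U$ conditioned on $\mathcal U\Phi$ can be coupled with its unconditioned law so that the two operators differ by rank at most $2r^2J$. Lemma 1 then gives

$$\mathbb E_{\mathcal U}\big[e^{\mathcal I}\,\big|\,\mathcal U\Phi\big]\ge e^{-a}\,\mathbb Ee^{\mathcal I}. \tag{5}$$

Multiply (4) by $e^{\mathcal I}$ and average over $\mathcal U$. Since $q(\Phi,\mathcal U\Phi)$ depends on $\mathcal U$ only through $\mathcal U\Phi$, we obtain

$$1=\mathbb E_\Phi\mathbb E_{\mathcal U}\big[e^{\mathcal I}e^{-q(\Phi,\mathcal U\Phi)}\big]\ge e^{-a}\,\mathbb Ee^{\mathcal I}\;\mathbb Ee^{-\mathcal I}. \tag{6}$$

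This holds with the same $a$ in every enlargement. Using Jensen's inequality for the second statement below, we have

$$\mathbb Ee^{|\mathcal I+\log Z|}\le1+e^a,\qquad 0\le\mathbb E\,\mathcal I^{(m)}+\log Z^{(m)}\le a. \tag{7}$$

### C. Doubling the Dimension

It remains to compare $Z^{(m)}$ with $Z^m$. Write $x\approx y$ when $|\log(x/y)|\le C_rJ\log(\kappa d)$.

We first add $r$ rows to each $\Phi_j$. Let $\Pi$ be the map deleting these rows, and let $\hat{\mathcal U}$ be formed from Haar matrices $\hat U_j$ of sizes $n_j+r$. Set

$$\hat L=L_0\Pi+L_1\Pi\hat{\mathcal U},\qquad \hat Z=\mathbb E\det(I+\hat L^\dagger\hat L)^{-1}.$$

Lemma 2, applied to the last $r$ coordinate vectors, couples $\hat U_j$ with $U_j\oplus I_r$ up to rank $2r$. Then $\hat L-L\Pi$ has rank at most $2r^2J$, and Lemma 1 gives $\hat Z\approx Z$.

Now apply (4) to $\hat L$, and condition on the Gram matrices $Q=(Q_1,\dots,Q_J)$ of the padded Gaussian vector. Lemma 3 gives

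$$\hat Z=\int f(Q)\,dQ,\qquad f(Q)=p(Q)\prod_j\varphi_{n_j}(Q_j). \tag{8}$$

Here the $Q_j$ range over positive definite $r\times r$ matrices, and

$$\varphi_n(Q)=\frac{(\det Q)^ne^{-\mathrm{tr}\,Q}}{\gamma_n},\qquad \gamma_n=\pi^{r(r-1)/2}\prod_{i=0}^{r-1}(n+i)!$$

is the Wishart density. Also, $p(Q)$ is the mean of $e^{-q(\Phi,\Psi)}$ when all the $\Phi_j,\Psi_j$ are independent and uniform on the matrix balls $\{X:X^\dagger X\preceq Q_j\}$. The padding was introduced to obtain these convex sets. Define

$$g(Q,Q')=\pi^{-2d}\int_{\Phi_j^\dagger\Phi_j\preceq Q_j,\ \Psi_j^\dagger\Psi_j\preceq Q_j'\ \forall j}e^{-q(\Phi,\Psi)}\,d\Phi\,d\Psi. \tag{9}$$

The volume formula in Lemma 3 yields

$$f(Q)=g(Q,Q)\prod_j\frac{\gamma_{n_j}e^{-\mathrm{tr}\,Q_j}}{\gamma_0^2(\det Q_j)^{n_j}}. \tag{10}$$

Appendix II establishes the two estimates

$$g(Q,Q)^2\le g^{(2)}(2Q,2Q)\le e^4(1+d)^{2r^2J}g(Q,Q)^2, \tag{11}$$

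$$\int f^2\approx\Big(\int f\Big)^2. \tag{12}$$

Here and below, the doubled system is also padded with $r$ rows per block. From (10),

$$\frac{f^{(2)}(2Q)}{f(Q)^2}=\frac{g^{(2)}(2Q,2Q)}{g(Q,Q)^2}\prod_j\frac{\gamma_{2n_j}\gamma_0^2}{4^{rn_j}\gamma_{n_j}^2}.$$

By Stirling's formula, the logarithm of the $j$th factor is $O_r(\log 2n_j)$. So $f^{(2)}(2Q)\approx f(Q)^2$ uniformly in $Q$, and

$$Z^{(2)}\approx2^{r^2J}\int f^{(2)}(2Q)\,dQ\approx\int f^2\approx\hat Z^2\approx Z^2. \tag{13}$$

Applying (13) to each $2^i$-fold enlargement gives, for $m=2^k$,

$$\Big|\frac1m\log Z^{(m)}-\log Z\Big|\le\sum_{i<k}2^{-i-1}C_rJ\log(2^i\kappa d)\le C_r'J\log(\kappa d).$$

Together with (7), this proves Theorem 1. ∎

## III. DS/MC-CDMA WITH ARBITRARY CHANNELS

### A. System Model

The receiver observes

$$y=\sum_{j=1}^JH_jS_jA_jb_j+n, \tag{14}$$

where

- $H_j$ is any nonzero deterministic $N\times N_j$ matrix. Random channels independent of the signatures are covered by conditioning.
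- The $N_j\times K_j$ matrices $S_j$ are independent, and each is of one of two types.
  - An *isometric* $S_j$ consists of $K_j\le N_j$ columns of a Haar unitary matrix. We then set $\theta_j=1$ and $\Upsilon_j=I-S_jS_j^\dagger$.
  - An *i.i.d.* $S_j$ has independent $\mathcal{CN}(0,1/N_j)$ entries, which is the unitarily invariant case required in [1]. We then set $\theta_j=0$.
- $A_j$ is deterministic, diagonal and nonnegative, and $P_j=A_j^2=\mathrm{diag}(p_{j,k})$.
- The symbols $b_j$ and the noise $n$ are independent white Gaussian vectors, with variances $1$ and $\sigma^2$ per entry.

Let $F^N$ be the empirical distribution function of the eigenvalues of $B$ in (1). For $z\in\mathcal D=\mathbb C\setminus[0,\infty)$, put $R=B-zI$ and $\eta=\mathrm{dist}(z,[0,\infty))$.

### B. Finite-Size Spectrum and MMSE

The deterministic equivalent involves $2J$ scalars $\rho_j,\omega_j$. With

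$$\bar R=\sum_j\omega_jH_jH_j^\dagger-zI, \tag{15}$$

$$h_j=\frac1{N_j}\mathrm{tr}[H_j^\dagger\bar R^{-1}H_j],\qquad v_j=\frac1{N_j}\mathrm{tr}[P_j(I+\rho_jP_j)^{-1}], \tag{16}$$

the equations, known in equivalent forms from [1]–[3], are

$$\omega_j=\frac{v_j}{1-\theta_j\rho_jv_j},\qquad \rho_j=\frac{h_j}{1-\theta_j\omega_jh_j}. \tag{17}$$

Call an open half-plane $\mathbb H$ *admissible* if $0\in\partial\mathbb H$, $-z\in\mathbb H$ and $[0,\infty)\subset\overline{\mathbb H}$. For $\mathrm{Im}\,z>0$ we may take the lower half-plane, and for $z<0$ the right half-plane.

**Proposition 1** *For $z\in\mathcal D$ and admissible $\mathbb H$, the system (15)–(17) has exactly one solution with $1/\rho_j\in\mathbb H$ for all $j$. It does not depend on $\mathbb H$, is holomorphic in $z$, and has $\rho_j>0$, $\omega_j\ge0$ for $z<0$. It is the limit of alternating the two updates in (17), starting from $\omega=0$.*

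*Proof:* See Appendix III. ∎

With this solution, define

$$V(z)=\log|\det\bar R|+\sum_j\Big(\log|\det(I+\rho_jP_j)|-\frac{N_j}{\theta_j}\log|1+\theta_j\rho_j\omega_j|\Big). \tag{18}$$

When $\theta_j=0$, the last term is read as its limit $N_j\,\mathrm{Re}(\rho_j\omega_j)$.

**Theorem 2** *The function $\frac1N\mathrm{tr}\,\bar R^{-1}$ is the Stieltjes transform of a distribution function $F$ on $[0,\infty)$. Moreover, there is an absolute constant $C$ with the following property. Let*

$$\Xi\ge3+N+\sum_j\big(N_j+K_j+\|H_j\|+\|P_j\|\big)$$

*be arbitrary, and put $\mathcal D_\Xi=\{z:|z|\le\Xi,\ \eta\ge1/\Xi\}$. Fix matrices $D$ and $E_j$, of sizes $N\times N$ and $K_j\times K_j$, with spectral norms at most one. Then each of the following holds with probability at least $1-1/\Xi$, simultaneously for all $z\in\mathcal D_\Xi$:*

$$\big|\log|\det R|-V(z)\big|\le CJ\log\Xi, \tag{19}$$

$$\big|\mathrm{tr}[D(R^{-1}-\bar R^{-1})]\big|\le\frac{CJ\log\Xi}{\eta}, \tag{20}$$

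$$\Big|\sum_j\mathrm{tr}\Big[E_j\Big(A_jS_j^\dagger H_j^\dagger R^{-1}H_jS_jA_j-\rho_jP_j(I+\rho_jP_j)^{-1}\Big)\Big]\Big|\le C\Big(1+\frac{|z|}\eta\Big)J\log\Xi, \tag{21}$$

*and, for any given $j$ with $S_j$ isometric,*

$$\big|\mathrm{tr}[\Upsilon_jH_j^\dagger R^{-1}H_j]-(N_j-K_j)\rho_j\big|\le C\,\frac{1+\|H_j\|^2}{\eta}\,J\log\Xi. \tag{22}$$

*Finally, with probability at least $1-1/\Xi$, for all real $x$,*

$$F\Big(x-\frac1\Xi\Big)-\frac{CJ\log^2\Xi}N\le F^N(x)\le F\Big(x+\frac1\Xi\Big)+\frac{CJ\log^2\Xi}N. \tag{23}$$

*Proof:* See Appendix IV. ∎

Some consequences and limitations are as follows.

- For $N_j=N$ and $\tau_j=\frac1N\mathrm{tr}\,P_j-\omega_j$, our solution satisfies the finite-$N$ form of [1, (59)–(63)]. Under the hypotheses of [1], take $\Xi=N^2$. Then (20)–(22) give the almost sure error $O(\log N/N)$ for the Stieltjes transform, for the variables $\rho_j^N$ of [1, (55)], and for $\tau_j^N$ in the i.i.d. case. The isometric $\rho_j^N$ requires a limiting load below one. The isometric $\tau_j^N$ is an auxiliary variable tied to a common eigenbasis, and has no counterpart here.

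- Taking $D=I$ in (20) gives the local law. If the parameters are polynomial in $N$, its error is $O(J\log N/(N\eta))$ at all energies, including edges, atoms and singularities of the density.

- Take $z=-\sigma^2$ and $\Xi\ge\sigma^2+\sigma^{-2}$. By (19), the total mutual information is within $CJ\log\Xi$ nats of $V(-\sigma^2)-N\log\sigma^2$.

- At the same $z$, the $k$th diagonal entry of $A_jS_j^\dagger H_j^\dagger R^{-1}H_jS_jA_j$ is one minus the minimum mean-square error (MMSE) of stream $(j,k)$. Hence (21) gives, for any fixed set $\mathcal S$ of streams,
$$\Big|\sum_{(j,k)\in\mathcal S}\Big(\mathrm{MMSE}_{j,k}-\frac1{1+p_{j,k}\rho_j}\Big)\Big|\le2CJ\log\Xi .$$
The SNR enters this bound only through the logarithm.

- The theorem concerns traces. It gives no useful bound for a single stream and does not exclude outliers. For fixed $J$ and $z$, the bias bound of [6] is sharper. The gain here is uniformity in $z$, $J$ and the system data.

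### C. Examples

*1) Free sums and products:* Take $J=2$, $H_j=I_N$, $K_j=N$ and isometric signatures. Then $F$ is the free additive convolution of the spectral distributions of $P_1$ and $P_2$. After a shift, (23) therefore applies to $X+UYU^\dagger$, for $U$ Haar and *any* Hermitian $X,Y$ of polynomially bounded norm. The Lévy distance to the free convolution is $O(\log^2N/N)$, with none of the regularity hypotheses of [7], [8]. Taking $J=1$ gives the same rate for the free multiplicative convolution of positive semidefinite matrices.

*2) The factor $J$ is necessary:* Let $J\le N$ and $N_j=K_j=P_j=1$. Let $H_j$ be the $j$th coordinate vector, and use i.i.d. signatures. At $z=-1$, (17) gives $\rho_j=\omega_j=(\sqrt5-1)/2$, so $V(-1)=(0.5804\ldots)J$. On the other hand, $\log\det R$ is a sum of $J$ i.i.d. variables with mean
$$\int_0^\infty\log(1+t)e^{-t}dt=0.5963\ldots$$
The error is therefore of order $J$. In particular, the normalized mutual information need not approach its deterministic equivalent when $J$ is proportional to $N$.

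*3) The factor $\log\Xi$ is necessary:* In the preceding example, take $N=J=1$ and $z=-1/\Xi$. Since $\omega_1(1+\rho_1)=1$, (18) gives $V(z)\ge-1$. However, $\log\det R\le\log(3/\Xi)$ with probability $1-e^{-2/\Xi}>1/\Xi$.

## IV. CONCLUSIONS

The deterministic equivalent for (1) is accurate down to the scale of the eigenvalue spacing, up to logarithms and a factor $J$, whatever the channels and powers. This follows from the reciprocal inequality (6) and the doubling estimate (13). The fixed-point equations serve only to identify the limit.

Each of the factors $J$ and $\log\Xi$ in (19) is needed, but we have not shown that their product is. We also do not know whether $\log^2\Xi$ in (23) can be reduced to $\log\Xi$. Signatures that are not unitarily invariant would require a substitute for (5).

## APPENDIX I

## AUXILIARY RESULTS

### A. Rank and Haar Lemmas

**Lemma 1** *If $\|L\|,\|L'\|\le\kappa$ and $\mathrm{rank}(L-L')\le k$, then*
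$$|\log\det(I+L^\dagger L)-\log\det(I+L'^\dagger L')|\le k\log(1+\kappa^2).$$

*Proof:* The singular values satisfy $s_{i+k}(L)\le s_i(L')$, and likewise with $L,L'$ exchanged. Sum $\log(1+s_i^2)$ over $i$. ∎

**Lemma 2** *Let $\Phi,\Psi\in\mathbb C^{n\times r}$ with $\Phi^\dagger\Phi=\Psi^\dagger\Psi$. A Haar matrix $U'$ can be coupled with a matrix $U$, uniform on the set of unitaries satisfying $U\Phi=\Psi$, so that $\mathrm{rank}(U-U')\le2r$.*

*Proof:* By Gram–Schmidt, choose a unitary $O$, as a measurable function of $U'\Phi$, that maps $U'\Phi$ to $\Psi$ and fixes all vectors orthogonal to the columns of both. Put $U=OU'$. Then $U\Phi=\Psi$ and $\mathrm{rank}(U-U')\le2r$. The law of $U$ is invariant under right multiplication by the stabilizer of $\Phi$. This group acts transitively on the given set, so the law is uniform. ∎

**Lemma 3** *Let $\hat\Phi$ be an $(n+r)\times r$ standard complex Gaussian matrix, and let $\hat U$ be an independent Haar matrix. Let $\Phi,\Psi$ be the top $n$ rows of $\hat\Phi,\hat U\hat\Phi$. Then $Q=\hat\Phi^\dagger\hat\Phi$ has density $\varphi_n$. Given $Q$, the matrices $\Phi,\Psi$ are independent and uniform on $\{X:X^\dagger X\preceq Q\}$. This set has volume $\pi^{nr}\gamma_0(\det Q)^n/\gamma_n$.*

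*Proof:* The first claim is the complex Wishart law. In particular, the Gram matrix of the last $r$ rows has density $\varphi_0$. Hence $(\Phi,Q)$ has density
$$\pi^{-nr}\gamma_0^{-1}e^{-\mathrm{tr}\,Q}\,1\{\Phi^\dagger\Phi\preceq Q\}.$$
This shows uniformity, and integrating out $\Phi$ gives the volume. Given $Q$, the matrices $\hat\Phi Q^{-1/2}$ and $\hat U\hat\Phi Q^{-1/2}$ are independent Haar isometries, which gives the remaining claims. ∎

### B. Quoted Results

*Prékopa's theorem* [18]: Integrating a log-concave function over some of its variables gives a log-concave function.

*The Earle–Hamilton theorem* [19]: A holomorphic map of a bounded domain in $\mathbb C^J$ into a compact subset of that domain has a unique fixed point, and all orbits converge to it.

*Asymptotic freeness with amalgamation* ([5], [4, Sec. 2.4]): Call a matrix on $\bigoplus_j\mathbb C^{N_j}$ *centered* if each of its $J$ diagonal blocks has trace zero. Let $U$ be block diagonal, with independent Haar blocks of sizes $mN_j$. Fix $X_1,\dots,X_k$ and block diagonal $Y_1,\dots,Y_k$, all centered with at most one exception. Then

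$$\lim_{m\to\infty}\frac1m\mathbb E\,\mathrm{tr}\prod_{i=1}^k(X_i\otimes I_m)U(Y_i\otimes I_m)U^\dagger=0. \tag{24}$$

To allow the exception, split that matrix into a centered part and a part that is scalar on each block, and absorb the latter into a neighboring factor.

## APPENDIX II

## PROOFS FOR SECTION II-C

### A. Proof of (11)

Write $\mathbf Q=(Q,Q)$, a tuple of $2J$ matrices. For a tuple $\mathbf Y$, let $[0,\mathbf Y]$ denote the componentwise order interval, which lies in a real space of dimension $2r^2J$.

The set $\{(X,Y):X^\dagger X\preceq Y\}$ is convex, and so is $q$. Hence $g$ is log-concave by Prékopa's theorem. Rescaling $(\Phi,\Psi)$ also gives $g(t\mathbf Q)\le t^{2d}g(\mathbf Q)$ for $t\ge1$.

In the doubled system, $q^{(2)}$ is the sum of $q$ over the two layers. If $\mathbf G_1,\mathbf G_2$ are the tuples of Gram matrices of the layers, the domain of integration for $g^{(2)}(2\mathbf Q)$ is $\mathbf G_1+\mathbf G_2\preceq2\mathbf Q$. It contains the product set $\{\mathbf G_1\preceq\mathbf Q,\ \mathbf G_2\preceq\mathbf Q\}$, which proves the lower bound.

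For the upper bound, put $t=1+1/d$. If $\mathbf G_1+\mathbf G_2\preceq2\mathbf Q$, then every $\mathbf Y\in\mathbf G_1+[0,2\mathbf Q/d]$ satisfies $\mathbf G_1\preceq\mathbf Y$ and $\mathbf G_2\preceq2t\mathbf Q-\mathbf Y$. By Fubini's theorem and log-concavity,

$$\mathrm{vol}[0,2\mathbf Q/d]\;g^{(2)}(2\mathbf Q)\le\int_{[0,2t\mathbf Q]}g(\mathbf Y)\,g(2t\mathbf Q-\mathbf Y)\,d\mathbf Y\le\mathrm{vol}[0,2t\mathbf Q]\;g(t\mathbf Q)^2 .$$

The ratio of the volumes is $(1+d)^{2r^2J}$, and $g(t\mathbf Q)^2\le e^4g(\mathbf Q)^2$. ∎

### B. Proof of (12)

We first bound $\sup f$. We may write $p(Q)=\mathbb Ee^{-q_Q}$, where
$$q_Q=q\big((X_jQ_j^{1/2})_j,(Y_jQ_j^{1/2})_j\big)$$
and the $X_j,Y_j$ are independent and uniform on the unit balls of the spectral norm.

Let $\epsilon=(\kappa d)^{-2}$ and $0\preceq E_j\preceq\epsilon I$. Operator monotonicity of the square root gives $\|(Q_j+E_j)^{1/2}-Q_j^{1/2}\|\le\sqrt\epsilon$. Since $rJ\le d$,
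$$\sqrt{q_{Q+E}}\le\sqrt{q_Q}+\kappa\sqrt{rJ\epsilon}\le\sqrt{q_Q}+d^{-1/2}.$$
It follows that $q_{Q+E}\le t(q_Q+1)$, where again $t=1+1/d$.

For $Q'=(Q+E)/t$ we thus have $q_{Q'}\le q_Q+1$, and so $p(Q')\ge e^{-1}p(Q)$. Moreover,
$$\prod_j\varphi_{n_j}(Q_j')\ge t^{-d}e^{-rJ\epsilon}\prod_j\varphi_{n_j}(Q_j).$$
Hence $f(Q')\ge e^{-3}f(Q)$. These $Q'$ fill a set of volume at least $c_r^J(\epsilon/2)^{r^2J}$, with $c_r>0$. Therefore $\sup f\le(\kappa d)^{C_rJ}\int f$, which gives the upper bound on $\int f^2$.

For the lower bound, note that $p\le1$ and $\hat Z\ge(1+\kappa^2)^{-d}\ge e^{-\kappa^2d}$. Under the Wishart law, $\sum_j\mathrm{tr}\,Q_j$ is a sum of $\hat d=d+r^2J$ independent unit exponential variables. With $\Lambda=2(\hat d+\kappa^2d+1)$, we obtain
$$\int_{\sum_j\mathrm{tr}\,Q_j>\Lambda}f\le2^{\hat d}e^{-\Lambda/2}\le\hat Z/2.$$
The complementary region has volume at most $(2\Lambda)^{r^2J}$. The Cauchy–Schwarz inequality on that region gives $\hat Z^2/4\le(2\Lambda)^{r^2J}\int f^2$. ∎

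## APPENDIX III

## PROOF OF PROPOSITION 1

For later use, we allow any $\theta_j\in[0,1]$ with $\theta_jK_j\le N_j$. Write $\mathbb H=\{w:\mathrm{Re}(\zeta w)>0\}$ with $|\zeta|=1$. Then $\mathrm{Re}\,\zeta\ge0$ and $c=\mathrm{Re}(-\zeta z)>0$. Put $w_j=1/\rho_j$.

Suppose first that $\omega\in\overline{\mathbb H}^{\,J}$. The Hermitian part of $M=\zeta\bar R$ is positive definite and dominates $a_jH_jH_j^\dagger$, where $a_j=\mathrm{Re}(\zeta\omega_j)+c/\|H_j\|^2$. Hence $h_j\ne0$, and

$$\mathrm{Re}\frac{h_j}\zeta=\frac1{N_j}\mathrm{tr}\big[H_j^\dagger M^{-1}(\mathrm{Re}\,M)(M^{-1})^\dagger H_j\big]\ge\frac{a_j}{N_j}\|H_j^\dagger M^{-1}H_j\|_F^2\ge a_j|h_j|^2 .$$

Thus $\mathrm{Re}(\zeta/h_j)\ge a_j$. The second update in (17), which is $w_j=1/h_j-\theta_j\omega_j$, therefore satisfies

$$\mathrm{Re}(\zeta w_j)\ge c/\|H_j\|^2. \tag{25}$$

Suppose next that $w_j\in\mathbb H$. We show that the first update gives $\omega_j\in\overline{\mathbb H}$. If $\theta_j=0$, then $N_j\omega_j$ is the sum of $(1/p_{j,k}+1/w_j)^{-1}$ over the nonzero powers, and each term lies in $\mathbb H$. If $\theta_j>0$, the update is equivalent to

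$$\frac1{w_j+\theta_j\omega_j}=\int\frac{\nu(dx)}{w_j+x},\qquad \nu=\Big(1-\frac{\theta_jK_j}{N_j}\Big)\delta_0+\frac{\theta_j}{N_j}\sum_k\delta_{p_{j,k}}.$$

The integrand lies in the convex set $\{u\ne0:\mathrm{Re}(\zeta/u)\ge\mathrm{Re}(\zeta w_j)\}$, and hence so does the integral. This gives $\mathrm{Re}(\zeta\omega_j)\ge0$.

On the half-plane (25), $\omega_j$ is continuous in $(w_j,\theta_j)$ and tends to $\mathrm{tr}\,P_j/N_j$ as $|w_j|\to\infty$. It is therefore bounded there, uniformly in $\theta_j$.

The two updates thus compose to a holomorphic self-map of $\mathbb H^J$. Its second iterate takes values in a compact subset, which can be chosen uniformly in $\theta$ and locally uniformly in $z$. Since $\mathbb H^J$ is biholomorphic to a polydisc, the Earle–Hamilton theorem applies to the second iterate. It gives existence, uniqueness and convergence for the map itself.

The orbit starting from $\omega=0$ does not depend on $\mathbb H$, is holomorphic in $z$, and is real for $z<0$. The remaining claims follow, using Vitali's theorem for holomorphy. ∎

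Compactness and uniqueness also show that the solution is continuous in $\theta$. Since $1+\theta_j\rho_j\omega_j=\rho_j/h_j\ne0$, the same is true of $V(z)$.

## APPENDIX IV

## PROOF OF THEOREM 2

Each of (20)–(22) compares a trace $T=\mathrm{tr}[\Delta R^{-1}]$ with a deterministic value, which we denote by $\bar T$. The matrix $\Delta$, and an associated number $\beta$, are as follows.

| Bound | $\Delta$ | $\beta$ |
|---|---|---|
| (20) | $D$ | $1/\eta$ |
| (21) | $\sum_jH_jS_jA_jE_jA_jS_j^\dagger H_j^\dagger$ | $1+\lvert z\rvert/\eta$ |
| (22) | $H_j\Upsilon_jH_j^\dagger$ | $(1+\lVert H_j\rVert^2)/\eta$ |

The $m$-fold enlargement of the system multiplies all dimensions by $m$ and tensors all deterministic matrices with $I_m$. In every enlargement and every realization,

$$\big\||R|^{-1/2}\Delta|R|^{-1/2}\big\|\le\beta. \tag{26}$$

For (20) and (22), this follows from $\|R^{-1}\|\le1/\eta$. For (21), write $\Delta=\Gamma(\bigoplus_jE_j)\Gamma^\dagger$ with $\Gamma\Gamma^\dagger=B$, and use $\lambda/|\lambda-z|\le1+|z|/\eta$ for $\lambda\ge0$. On $\mathcal D_\Xi$ we have $1/\Xi\le\beta\le\Xi^{O(1)}$.

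In parts A and B, all signatures are isometric.

### A. The Limit of the Enlarged System

Pad each $P_j$ with zeros to size $N_j$. Let $H=[H_1,\dots,H_J]$ and $P=\bigoplus_jP_j$. Let $U=\bigoplus_jU_j$, where $U_j$ is the Haar matrix containing $S_j$. A tilde denotes conjugation by $U$, and $\rho,\omega,h$ denote the block-scalar matrices with values $\rho_j,\omega_j,h_j$.

Then $B=H\tilde PH^\dagger$ and $\Delta=D+H\tilde EH^\dagger$, where $E$ is deterministic and block diagonal. We take $E=0$ for (20), and $D=0$ otherwise. In all three cases,
$$\bar T=\mathrm{tr}[D\bar R^{-1}]+\mathrm{tr}[E\rho(I+\rho P)^{-1}].$$

We claim that for every $z\in\mathcal D$, as $m\to\infty$,

$$\frac1m\mathbb E\log|\det R^{(m)}|\to V(z),\qquad\frac1m\mathbb E\,T^{(m)}\to\bar T. \tag{27}$$

Define
$$X=H^\dagger\bar R^{-1}H-h,\qquad W=(I+h(P-\omega))^{-1},\qquad Y=(P-\omega)W.$$
The matrix $X$ is centered by (16). By (17), $W=(I+\rho\omega)(I+\rho P)^{-1}$ and $hW=\rho(I+\rho P)^{-1}$, and each block of $W$ has normalized trace one. Since $hY=I-W$, the matrix $Y$ is also centered.

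We have $R=\bar R+H(\tilde P-\omega)H^\dagger$ and
$$I+H^\dagger\bar R^{-1}H(\tilde P-\omega)=(I+X\tilde Y)\tilde W^{-1}.$$
The determinant and matrix inversion lemmas therefore give

$$\begin{aligned}
\det R&=\det\bar R\,\det W^{-1}\,\det(I+X\tilde Y),\\
R^{-1}&=\bar R^{-1}-\bar R^{-1}H\tilde Y(I+X\tilde Y)^{-1}H^\dagger\bar R^{-1},\\
H^\dagger R^{-1}H&=h\tilde W+\tilde W(I+X\tilde Y)^{-1}X\tilde W.
\end{aligned} \tag{28}$$

These identities also hold in every enlargement, with the same $\rho_j,\omega_j$. Note that $\log|\det\bar R\,\det W^{-1}|=V(z)$.

As $z\to-\infty$, (25) shows that $\omega$ stays bounded. So $X\to0$ and $Y$ stays bounded, and $\|X\|\|Y\|<1$ for all sufficiently negative $z$. Expand $\log\det(I+X\tilde Y)$ and $(I+X\tilde Y)^{-1}$ in (28) in power series. The correction terms are traces of
$$(X\tilde Y)^{k+1},\qquad (H^\dagger\bar R^{-1}D\bar R^{-1}H)\,\tilde Y(X\tilde Y)^k,\qquad \tilde W\tilde E\tilde W(X\tilde Y)^kX,\qquad k\ge0.$$
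Each vanishes in the limit by (24), and the series converge uniformly in $m$. This proves (27) on a ray of the negative axis.

The functions $\frac1m\mathbb E\,\mathrm{tr}\log R^{(m)}$ and $\frac1m\mathbb E\,T^{(m)}$ are holomorphic on $\mathcal D$, and locally bounded uniformly in $m$. By Vitali's theorem they converge throughout $\mathcal D$. By the identity theorem, the exponential of the first limit is $\det\bar R\,\det W^{-1}$, and the second limit is $\bar T$. This proves (27).

### B. Comparison at Finite Size

Fix $z\in\mathcal D_\Xi$ and a complex $s$ with $|s|\le s_0=1/(2\beta)$. Put
$$R_s=R+s\Delta=D_s+H\tilde P_sH^\dagger,\qquad D_s=sD-zI,\qquad P_s=P+sE.$$
The matrix $|R|^{-1/2}R|R|^{-1/2}$ is unitary, so (26) gives $\|R_s^{-1}\|\le2/\eta$. Since $|z|\ge\eta$, we also have $\|D_s^{-1}\|\le2/\eta$. Consider

$$L=\begin{pmatrix}0&0\\-P_s&I\end{pmatrix}+\begin{pmatrix}I&H^\dagger D_s^{-1}H\\0&0\end{pmatrix}\begin{pmatrix}U&0\\0&U\end{pmatrix}.$$

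This has the form (2), with $r=2$ and $n_j=N_j$. The Schur complement of its lower right block is $(I+H^\dagger D_s^{-1}H\tilde P_s)U$, whose inverse is $U^\dagger(I-H^\dagger R_s^{-1}H\tilde P_s)$. Consequently,
$$|\det L|=|\det R_s|/|\det D_s|,\qquad \|L_0\|,\ \|L_1\|,\ \|L^{-1}\|\le\Xi^{O(1)},$$
in every enlargement.

Choose $t=\Xi^{O(1)}$ such that $d\,\|(L^{(m)})^{-1}\|^2\le t^2$ for all $m$ and all realizations. Then
$$0\le\log\det\big(I+t^2L^{(m)\dagger}L^{(m)}\big)-2\log|\det(tL^{(m)})|\le m.$$
The deterministic terms $d\log t$ and $\log|\det D_s|$ scale exactly by $m$ under enlargement. Theorem 1, applied to $tL$, therefore gives for $m=2^k$

$$\mathbb Ee^{|u(s)|}\le\Xi^{CJ},\qquad u(s)=\log|\det R_s|-\frac1m\mathbb E\log|\det R_s^{(m)}|. \tag{29}$$

On the disc $|s|\le s_0$, $u$ is the real part of a holomorphic function whose derivative at zero is $T-\frac1m\mathbb E\,T^{(m)}$. Hence
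$$T-\frac1m\mathbb E\,T^{(m)}=\frac1{\pi s_0}\int_0^{2\pi}u(s_0e^{i\phi})e^{-i\phi}\,d\phi.$$
Apply Jensen's inequality to the average over $\phi$, use (29), and let $m\to\infty$ using (27). Together with (29) at $s=0$, this gives

$$\mathbb E\exp\big|\log|\det R|-V(z)\big|\le\Xi^{CJ},\qquad\mathbb E\exp\frac{|T-\bar T|}{4\beta}\le\Xi^{CJ}. \tag{30}$$

### C. Signatures with i.i.d. Entries

Let $M\ge\Xi$ be an integer. Replace each i.i.d. $S_j$ by $S_j^M$, defined as $\sqrt{M/N_j}$ times the top $N_j$ rows of an $M\times K_j$ Haar isometry. The result is an isometric system, in which transmitter $j$ has the $N\times M$ channel $\sqrt{M/N_j}\,[H_j,0]$. After writing its variable $\omega_j$ as $(N_j/M)\omega_j$, its deterministic equivalent is (15)–(18) with $\theta_j=N_j/M$.

We couple the two systems in the $m$-fold enlargement. Let $\Gamma$ be an $mM\times mK_j$ standard complex Gaussian matrix. Form $S_j$ from its top rows, and $S_j^M$ from those of the Haar isometry $\Gamma|\Gamma|^{-1}$, which is independent of $|\Gamma|$. Then $S_j=S_j^M|\Gamma|/\sqrt{mM}$ and $\mathbb E[S_j^{M\dagger}S_j^M]=I$. So

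$$\mathbb E\|S_j-S_j^M\|_F^2\le\mathbb E\Big\|\frac{\Gamma^\dagger\Gamma}{mM}-I\Big\|_F^2=\frac{mK_j^2}M,\qquad\mathbb E\|S_j\|_F^2=\mathbb E\|S_j^M\|_F^2=mK_j.$$

Move linearly from $S_j^M$ to $S_j$. The bound (26) holds along this path. The derivatives of $\log|\det R|$ and $T$ are therefore at most $\|\dot B\|_1/\eta$ and $(\|\dot\Delta\|_1+\beta\|\dot B\|_1)/\eta$ in absolute value. Also,
$$\|\dot B\|_1+\|\dot\Delta\|_1\le\Xi^{O(1)}\sum_j\|S_j-S_j^M\|_F\big(\|S_j\|_F+\|S_j^M\|_F\big).$$

Let $\xi$ denote either $\log|\det R|$ or $T$, and let $\bar\xi$ be its deterministic equivalent. The subscript $M$ refers to the isometric approximation. The Cauchy–Schwarz inequality gives an absolute $c$ such that, for all $m\ge1$,

$$\frac1m\mathbb E\big|\xi^{(m)}-\xi_M^{(m)}\big|\le\Xi^cM^{-1/2}. \tag{31}$$

By part A, $\frac1m\mathbb E\,\xi_M^{(m)}\to\bar\xi_M$. By continuity in $\theta$, $\bar\xi_M\to\bar\xi$ as $M\to\infty$. Thus (31) extends (27) to the mixed system, and shows that $|\bar\xi-\bar\xi_M|\le\Xi^cM^{-1/2}$.

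Now fix $\ell\ge1$ and take $M=\lceil\Xi^{2(c+\ell+2)}\rceil$. Then $|\bar\xi-\bar\xi_M|\le1/\Xi$. By (31) with $m=1$, we also have $|\xi-\xi_M|\le1/\Xi$ except with probability $\Xi^{-\ell-1}$. The approximating system has size parameter $\Xi^{O_\ell(1)}$, and the same $\beta$. Applying Markov's inequality to (30) for that system, we conclude that at each $z\in\mathcal D_\Xi$, each of (19)–(22) holds with a constant $C_\ell$ and with probability at least $1-\Xi^{-\ell}$.

### D. Uniformity in $z$

The $z$-derivatives of $\mathrm{tr}\log R$ and $T$ are bounded by $N/\eta$ and $N\beta/\eta$. So both are Lipschitz, with constant $\Xi^{O(1)}$, on the discs of radius $1/(2\Xi)$ centered in $\mathcal D_\Xi$. By (27), the same is true of $V$ and $\bar T$. It therefore suffices to check (19)–(22) on a net of $\mathcal D_\Xi$ with $\Xi^{O(1)}$ points. A union bound, with $\ell$ a sufficiently large absolute constant, completes their proof.

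### E. The Distribution Function

We have
$$\frac1m\mathbb E\,\mathrm{tr}\,B^{(m)}=\sum_j\frac1{N_j}\mathrm{tr}[H_j^\dagger H_j]\,\mathrm{tr}\,P_j\le\Xi^4.$$
The mean eigenvalue distributions of the enlargements are therefore tight. By (27) with $D=I$, they converge weakly to a distribution $F$ with Stieltjes transform $\frac1N\mathrm{tr}\,\bar R^{-1}$. Moreover, $N\int\lambda\,dF\le\Xi^4$.

With probability at least $1-1/\Xi$, we have both $\mathrm{tr}\,B\le2\Xi^5$ and (20) with $D=I$ and with $\Xi^7$ in place of $\Xi$. We work on this event. Put $y_0=\Xi^6$ and
$$\Theta(z)=N\int\log(\lambda-z)\,d(F^N-F)(\lambda),\qquad\text{so that}\qquad\Theta'(z)=-\mathrm{tr}[R^{-1}-\bar R^{-1}].$$
Since $|\log(\lambda-z)-\log(-z)|\le\lambda/\mathrm{Im}\,z$, we have $|\Theta(x+iy_0)|\le1$. Integrating (20) along a vertical segment gives, for $-1\le x\le y_0$,

$$|\Theta(x+i\Xi^{-2})|\le1+CJ\log\Xi\int_{\Xi^{-2}}^{y_0}\frac{dy}y\le C'J\log^2\Xi. \tag{32}$$

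Let $\delta=1/(2\Xi)$ and $\chi_x(\lambda)=-\frac1\pi\mathrm{Im}\log(\lambda-x-i\Xi^{-2})$. This function takes values in $(0,1)$. It is at most $1/N$ for $\lambda\ge x+\delta$, and at least $1-1/N$ for $\lambda\le x-\delta$. For $0\le x\le y_0-1$, (32) therefore gives

$$F^N(x)\le\int\chi_{x+\delta}\,dF^N+\frac1N\le F(x+2\delta)+\frac{C'J\log^2\Xi+2}N .$$

The lower bound in (23) follows in the same way from $\chi_{x-\delta}$. For $x<0$, (23) is immediate. For $x>y_0-1$, it holds because $F^N(x)=1$ and $1-F(x)\le1/N$. ∎
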